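\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\R}{\mathbb{R}}

\title{\bf A Short Proof of Concentration for a Logistic Equation with Large Advection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of Lam's theorem that the steady state of a logistic equation with large advection concentrates exactly at the positive local maxima of the resource function. The proof raises all these peaks to a common height and applies the second derivative test to the solution, weighted by the resulting function. The same estimate yields the limiting profile at nondegenerate peaks of arbitrary heights, both for the equation and for a competition system.\\
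Math. Subj. class: 35B40 (35B50 35J61 92D25)
\end{abstract}

\section{Introduction}

A population that diffuses, grows logistically and drifts toward better resources can be described by the model of Belgacem and Cosner \cite{BC}:
\begin{equation}\label{model}
\left\{
\begin{array}{ll}
u_t=\nabla\cdot(d\nabla u-\alpha u\nabla m)+u(m-u) & \text{in }\Omega\times(0,\infty),\\
d\,\partial_\nu u-\alpha u\,\partial_\nu m=0 & \text{on }\partial\Omega\times(0,\infty).
\end{array}\right.
\end{equation}
Here $\Omega\subset\R^N$ is a smooth bounded domain with outer normal $\nu$, $m$ is the resource function, $d>0$ is the diffusion rate and $\alpha$ is the strength of the drift. Our standing assumption is
\begin{description}
\item[(H1)] $m\in C^3(\Ob)$ and $\max_{\Ob}m>0$.
\end{description}
For large $\alpha$, problem \eqref{model} then has exactly one positive steady state \cite{BC,CoL}. We denote it by $u$. It belongs to $C^2(\Ob)$ and is positive on $\Ob$.

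Cantrell, Cosner and Lou \cite{CCL} showed that $\int_\Omega u\to0$ as $\alpha\to\infty$ if the critical set of $m$ has measure zero, although $\max u$ stays away from zero when $m>0$. This led them to the following conjecture, which we state in the form given in \cite{Lam}.

\begin{conjecture}
As $\alpha\to\infty$, the concentration set of $u$ is the set of local maximum points of $m$ at which $m>0$.
\end{conjecture}

Lam \cite{Lam} settled the conjecture by the next two theorems. Write $\M$ for the set of strict local maximum points $p\in\Omega$ of $m$ with $m(p)>0$.

\begin{theorem}[Lam]\label{lower}
For every $p\in\M$ and every ball $B$ centered at $p$,
\[
\liminf_{\alpha\to\infty}\ \sup_B u\ge m(p).
\]
\end{theorem}

The converse is the hard part. It is proved under these hypotheses:
\begin{description}
\item[(H2)] $\partial_\nu m\le0$ on $\partial\Omega$.
\item[(H3)] The local maximum points of $m$ in $\Ob$ are finite in number, strict, and interior.
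\item[(H4)] $\Delta m>0$ at all other critical points of $m$ in $\Ob$, that is, at its local minima and saddles.
\end{description}
Critical points may be degenerate, and the local maxima may have any heights and signs.

\begin{theorem}[Lam]\label{upper}
Assume \textup{(H2)--(H4)}. For each compact set $K\subset\Ob\setminus\M$ there is $\gamma>0$ such that $u\le e^{-\gamma\alpha}$ on $K$ for all large $\alpha$.
\end{theorem}

Our main purpose is to give a simpler proof of Theorem \ref{upper}. In \cite{Lam}, a weak upper solution is glued together from exponentials of $m$, with one piece for each peak height and recursively chosen exponents. It is compared with $u$ by means of Sattinger's theorem and the uniqueness and stability of $u$. Chen, Lam and Lou later studied $u$ for large advection in \cite[Theorem 2.2]{CLL}, and the corrigendum \cite{CLLc} proves their result by an elementary maximum principle argument.

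We too use the maximum principle directly. The step that appears to be new is to remove the differences between the peak heights before doing any analysis. One explicit formula gives a $C^2$ function $\psi$ whose gradient is parallel to $\nabla m$ and whose \emph{global} maximum set is $\M$. It then suffices to locate a single maximum point of $ue^{-\alpha\psi/d}$. There is no gluing of upper solutions, no induction on the heights, and no use of uniqueness or stability. The nonpositive peaks are excluded by one chain of inequalities.

The same weight also determines the shape of $u$. Under (H3), fix pairwise disjoint closed balls $B_p\subset\Omega$, centered at the points $p\in\M$, such that
\begin{equation}\label{balls}
0<m<m(p)\quad\text{in }B_p\setminus\{p\}.
\end{equation}

\begin{theorem}\label{profile}
Assume \textup{(H2)--(H4)} and $\det D^2m(p)\neq0$ for all $p\in\M$. Then
\[
\lim_{\alpha\to\infty}\Big\|u-2^{N/2}\sum_{p\in\M}m(p)\,e^{\alpha[m-m(p)]/d}\,\mathbf 1_{B_p}\Big\|_{L^\infty(\Omega)}=0.
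\]
\end{theorem}

If $m\equiv m_1$ on $\M$, then $m<m_1$ off $\M$, so the sum can be replaced by $m_1e^{\alpha(m-m_1)/d}$. This is the profile theorem of \cite{Lam}, which extends the single-peak analysis of Chen and Lou \cite{ChL}. Profiles for unequal heights were first found by Lam and Ni \cite{LN} for $N=1$ and by Lam \cite{Lam2} for all $N$.

These papers also treat competition with a species that only diffuses. The steady states then solve
\begin{equation}\label{system}
\left\{
\begin{array}{ll}
\nabla\cdot(d_1\nabla U-\alpha U\nabla m)+U(m-U-V)=0 & \text{in }\Omega,\\
d_2\Delta V+V(m-U-V)=0 & \text{in }\Omega,\\
d_1\partial_\nu U-\alpha U\partial_\nu m=\partial_\nu V=0 & \text{on }\partial\Omega.
\end{array}\right.
\end{equation}
When $\int_\Omega m>0$, the problem
\begin{equation}\label{theta}
d_2\Delta\theta+\theta(m-\theta)=0\ \text{ in }\Omega,\qquad \partial_\nu\theta=0\ \text{ on }\partial\Omega
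\end{equation}
has a unique positive solution $\theta$ (see \cite{CC}). Our arguments recover the following results of \cite{Lam,LN,Lam2}. We write $t_+=\max\{t,0\}$.

\begin{theorem}\label{competition}
Let $\int_\Omega m>0$, and let $(U,V)=(U_\alpha,V_\alpha)$ be any positive solutions of \eqref{system}, with $\alpha\to\infty$.
\begin{itemize}
\item[(i)] For $p\in\M$ and any ball $B$ centered at $p$, $\liminf\sup_BU\ge m(p)-\theta(p)$. Under \textup{(H2)--(H4)}, Theorem \ref{upper} holds for $U$, with $\gamma$ independent of the choice of solutions.
\item[(ii)] Under the hypotheses of Theorem \ref{profile}, $V\to\theta$ in $C^{1+\beta}(\Ob)$ for all $\beta\in(0,1)$, and
\[
\Big\|U-2^{N/2}\sum_{p\in\M}[m(p)-\theta(p)]_+\,e^{\alpha[m-m(p)]/d_1}\,\mathbf 1_{B_p}\Big\|_{L^\infty(\Omega)}\to0.
\]
\end{itemize}
\end{theorem}

Section \ref{sec2} treats the single equation. The concentration theorem is complete once Theorem \ref{upper} is proved there, and nothing after that point is needed for it. Section \ref{sec3} treats the system, and Section \ref{sec4} comments on the hypotheses.

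\section{Proofs of Theorems \ref{lower}, \ref{upper} and \ref{profile}}\label{sec2}

Replacing $x$ by $x/\sqrt d$ and $\alpha$ by $\alpha/d$, we may take $d=1$. Thus
\begin{equation}\label{eq}
\nabla\cdot(\nabla u-\alpha u\nabla m)+u(m-u)=0\ \text{ in }\Omega,\qquad
\partial_\nu u=\alpha u\,\partial_\nu m\ \text{ on }\partial\Omega.
\end{equation}
We take $\alpha\ge1$, and $c,C$ denote positive constants independent of $\alpha$.

The lower bound is the test function argument of \cite{Lam}, with Picone's identity in place of the eigenvalue problem.

\begin{proof}[Proof of Theorem \ref{lower}]
Shrink $B$ so that $\overline B\subset\Omega$ and $m<m(p)$ in $\overline B\setminus\{p\}$. Take $\eta\in C_c^\infty(B)$ with $\eta=1$ near $p$. The function $w=ue^{-\alpha m}$ satisfies $\nabla\cdot(e^{\alpha m}\nabla w)+e^{\alpha m}w(m-u)=0$. Testing with $\eta^2/w$ gives
\begin{equation}\label{picone}
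\int e^{\alpha m}\eta^2(m-u)=\int e^{\alpha m}\Big(|\nabla\eta|^2-\Big|\nabla\eta-\eta\frac{\nabla w}{w}\Big|^2\Big)\le\int e^{\alpha m}|\nabla\eta|^2 .
\end{equation}
Let $I=\int e^{\alpha m}\eta^2$. For each $\sigma>0$ we have $I\ge c_\sigma e^{\alpha(m(p)-\sigma)}$, so $e^{\alpha m}/I\to0$ uniformly on compact subsets of $\overline B\setminus\{p\}$. Hence the probability measures $\mu_\alpha=I^{-1}e^{\alpha m}\eta^2dx$ converge to the Dirac mass at $p$, and the right side of \eqref{picone} is $o(I)$. Therefore
\[
\sup_Bu\ge\int u\,d\mu_\alpha\ge\int m\,d\mu_\alpha-o(1)=m(p)-o(1).\qedhere
\]
\end{proof}

The upper bound needs two lemmas. The first is the second derivative test. For $\varphi$ a multiple of $m$, this computation is used in \cite{Lam}, following \cite{ChL}.

\begin{lemma}\label{test}
Let $\varphi\in C^2(\Ob)$, and let $x$ maximize $ue^{-\alpha\varphi}$ over $\Ob$. If $x\in\partial\Omega$, assume that $\partial_\nu(m-\varphi)(x)\le0$. Then
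\begin{equation}\label{ineq}
u+\alpha^2\,\nabla\varphi\cdot\nabla(m-\varphi)+\alpha\,\Delta(m-\varphi)\le m\quad\text{at }x.
\end{equation}
\end{lemma}

\begin{proof}
Put $h=\log u-\alpha\varphi$. We claim that $\nabla h(x)=0$ and $\Delta h(x)\le0$. This is clear if $x\in\Omega$. If $x\in\partial\Omega$, the tangential derivatives vanish and $0\le\partial_\nu h=\alpha\,\partial_\nu(m-\varphi)\le0$ at $x$, so again $\nabla h(x)=0$. Taylor's formula then gives $\xi\cdot D^2h(x)\xi\le0$ for inward directions $\xi$, and hence for all $\xi$ by symmetry and continuity.

Now divide \eqref{eq} by $u$:
\[
u-m=\Delta\log u+|\nabla\log u|^2-\alpha\nabla m\cdot\nabla\log u-\alpha\Delta m .
\]
At $x$ we have $\nabla\log u=\alpha\nabla\varphi$ and $\Delta\log u\le\alpha\Delta\varphi$, and \eqref{ineq} follows.
\end{proof}

The second lemma levels the peaks. Changing critical values by a local modification is a familiar device in Morse theory (compare \cite[\S4]{Mi}).

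\begin{lemma}\label{weight}
Under \textup{(H3)} there is $\psi\in C^2(\Ob)$ such that
\begin{itemize}
\item[(a)] $\psi$ attains its maximum over $\Ob$ exactly on $\M$;
\item[(b)] $\nabla\psi=a\nabla m$, where $a\in C^1(\Ob)$ and $0<a<1$ on $\Ob$;
\item[(c)] $\psi<m$ where $m>0$, and $\psi\ge m$ where $m\le0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $H=\max m$. By (H1) and (H3), $m<H$ off $\M$. Choose $\delta>0$ with $m<m(p)-\delta$ on $\partial B_p$ for all $p\in\M$, and set
\begin{equation}\label{f}
f=m+\sum_{p\in\M}\big(H-m(p)\big)\Big(1-\frac{m(p)-m}{\delta}\Big)_+^3\,\mathbf 1_{B_p}.
\end{equation}
The $p$-th term vanishes near $\partial B_p$ and is a nondecreasing $C^2$ function of $m$ in $B_p$. So $f\in C^2(\Ob)$, and $\nabla f=b\nabla m$ with $b\in C^1(\Ob)$, $b\ge1$. We have $f(p)=H$ and $f\le H-(m(p)-m)<H$ in $B_p\setminus\{p\}$, while $f=m<H$ off the balls.

Take $\psi=\epsilon f$, where $\epsilon>0$ is so small that $\epsilon b<1$ on $\Ob$ and $\epsilon H<m$ on the balls. Then (a) and (b) hold. Property (c) holds on the balls because $\psi\le\epsilon H<m$ there, and elsewhere because $\psi=\epsilon m$.
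\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Let $x_\alpha$ maximize $ue^{-\alpha\psi}$ over $\Ob$, so that
\begin{equation}\label{key}
u(x)\le u(x_\alpha)\,e^{\alpha[\psi(x)-\psi(x_\alpha)]}\quad\text{for all }x\in\Ob.
\end{equation}
We show that $x_\alpha$ approaches $\M$.

First, $m(x_\alpha)>0$. Indeed, let $y$ maximize $ue^{-\alpha m}$. Lemma \ref{test} with $\varphi=m$ gives $m(y)\ge u(y)>0$. By (c), every $x$ with $m(x)\le0$ satisfies
\[
(ue^{-\alpha\psi})(x)\le(ue^{-\alpha m})(x)\le(ue^{-\alpha m})(y)<(ue^{-\alpha\psi})(y),
\]
and so cannot be $x_\alpha$.

Next, (b) and (H2) allow us to take $\varphi=\psi$ in Lemma \ref{test}:
\[
u+\alpha^2a(1-a)|\nabla m|^2+\alpha(1-a)\Delta m\le m+\alpha\nabla a\cdot\nabla m\quad\text{at }x_\alpha.
\]
Since $a$ and $1-a$ have positive lower bounds, we read off in turn
\begin{equation}\label{three}
u(x_\alpha)\le C\alpha,\qquad|\nabla m(x_\alpha)|\le C\alpha^{-1/2},\qquad\Delta m(x_\alpha)\le C\alpha^{-1/2}.
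\end{equation}
Any limit point $z$ of $x_\alpha$ as $\alpha\to\infty$ is thus a critical point with $\Delta m(z)\le0$. By (H4) it is a local maximum point. As $m(x_\alpha)>0$, this forces $m(z)>0$, and $z\in\M$ by (H3).

By (a), it follows that $\psi(x_\alpha)\to\max\psi$ and that $\max\psi-\max_K\psi>0$. Now \eqref{key} and $u(x_\alpha)\le C\alpha$ prove the theorem for every $\gamma<\max\psi-\max_K\psi$.
\end{proof}

For the profile we rescale at the peaks, as in \cite{ChL,Lam,Lam2}. Estimate \eqref{key} controls the tails at all peaks at once. This allows us to balance the mass peak by peak, and to identify the limit by the classical Fourier computation of the Ornstein--Uhlenbeck equilibrium.

\begin{proof}[Proof of Theorem \ref{profile}]
It suffices to show that every sequence $\alpha\to\infty$ has a subsequence along which the conclusion holds. Put $s=u(x_\alpha)$, and note that $A_p=D^2m(p)$ is negative definite for $p\in\M$.

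\smallskip\noindent\emph{Step 1: tails.} By \eqref{three} and nondegeneracy, $\operatorname{dist}(x_\alpha,\M)\le C\alpha^{-1/2}$. Since $\nabla\psi=0$ on $\M$, we get $\alpha[\max\psi-\psi(x_\alpha)]\le C$. In $B_p$ we have $\max\psi-\psi\ge\epsilon(m(p)-m)\ge c|x-p|^2$. Hence \eqref{key} becomes
\begin{equation}\label{tail}
u\le Cs\,e^{-c\alpha|x-p|^2}\ \text{ in }B_p,\qquad u\le Cs\,e^{-c\alpha}\ \text{ off the balls}.
\end{equation}

\smallskip\noindent\emph{Step 2: compactness.} With $x=p+y/\sqrt\alpha$, let $W_{p,\alpha}(y)=s^{-1}u(x)\mathbf 1_{B_p}(x)$. Then $0\le W_{p,\alpha}\le Ce^{-c|y|^2}$, and in the rescaled ball
\begin{equation}\label{rescaled}
\Delta_yW_{p,\alpha}-\nabla_y\cdot\big(W_{p,\alpha}\sqrt\alpha\,\nabla m(x)\big)+\frac{m-u}{\alpha}\,W_{p,\alpha}=0 .
\end{equation}
Here $\sqrt\alpha\,\nabla m(x)\to A_py$ in $C^1_{loc}$, and $u\le Cs\le C\alpha$, so the coefficients are locally bounded. By interior $W^{2,q}$ estimates \cite[Theorem 9.11]{GT}, along a subsequence each $W_{p,\alpha}$ converges locally uniformly to some $W_p$. The Gaussian bound makes the convergence hold in $L^1\cap L^\infty(\R^N)$. We may also assume that $\sqrt\alpha(x_\alpha-p_0)\to y_0$ for some $p_0\in\M$. Then $W_{p_0}(y_0)=1$, so $W_{p_0}\not\equiv0$.

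\smallskip\noindent\emph{Step 3: mass balance.} Test \eqref{eq} with a cutoff $0\le\eta\le1$ that is supported in $B_p$ and equals $1$ near $p$. By \eqref{tail},
\[
\int\eta\,u(m-u)=-\int u\,(\Delta\eta+\alpha\nabla m\cdot\nabla\eta)=O(\alpha s\,e^{-c\alpha}).
\]
Multiplying by $\alpha^{N/2}/s$ and changing variables, we obtain
\begin{equation}\label{mass}
s\Big(\int W_p^2+o(1)\Big)=m(p)\int W_p+o(1).
\end{equation}
The choice $p=p_0$ shows that $s$ is bounded, and therefore so is $u$. Along a further subsequence $sW_{p,\alpha}\to Z_p$ uniformly for each $p$. By \eqref{rescaled} and \eqref{mass}, $Z=Z_p$ and $A=A_p$ satisfy
\begin{equation}\label{limit}
\Delta Z=\nabla\cdot(Z\,Ay)\ \text{ in }\mathcal D'(\R^N),\qquad\int Z^2=m(p)\int Z,
\end{equation}
and $0\le Z\le Ce^{-c|y|^2}$.

\smallskip\noindent\emph{Step 4: the limit.} The Fourier transform $\widehat Z$ is smooth and satisfies $A\xi\cdot\nabla\widehat Z=|\xi|^2\widehat Z$. So $\widehat Z(\xi)e^{-\xi\cdot A^{-1}\xi/2}$ is constant along each curve $t\mapsto e^{tA}\xi$. All these curves tend to $0$, so this function is constant. Thus $Z=\kappa\,e^{y\cdot Ay/2}$ for some $\kappa\ge0$.

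The integral identity in \eqref{limit} now reads $\kappa^2=2^{N/2}m(p)\kappa$. Theorem \ref{lower} gives $\kappa=\lim\sup_{B_p}u\ge m(p)>0$, whence $\kappa=2^{N/2}m(p)$. Finally, $e^{\alpha[m(x)-m(p)]}\mathbf 1_{B_p}(x)$ tends to $e^{y\cdot Ay/2}$ uniformly in $y$, by Taylor's formula and the bound $e^{-c|y|^2}$. Off the balls, $u\to0$ uniformly by \eqref{tail}.
\end{proof}

\section{Proof of Theorem \ref{competition}}\label{sec3}

We rescale so that $d_1=1$.

\begin{proof}[Proof of Theorem \ref{competition}]
The function $\log V-\log\theta$ has zero normal derivative. As in Lemma \ref{test}, at a maximum point its gradient vanishes and its Laplacian is nonpositive. So $\Delta V/V\le\Delta\theta/\theta$ there, which means $U+V\le\theta$ at that point. Hence $0<V<\theta$ on $\Ob$.

(i) The equation for $U$ is \eqref{eq} with the factor $m-u$ replaced by $m-V-U$. Thus \eqref{picone} holds with this factor, and $\sup_BU\ge\int(m-\theta)\,d\mu_\alpha-o(1)$. This is the lower bound. Likewise, at a maximum point of $Ue^{-\alpha\varphi}$, inequality \eqref{ineq} holds with $U+V$ in place of $u$, and so also with $U$. The proof of Theorem \ref{upper} uses the equation only through \eqref{ineq}. It therefore applies to $U$, with the same $\gamma$.

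(ii) Follow the proof of Theorem \ref{profile} along a subsequence. Steps 1 and 2 apply because $V$ is bounded. Since $V\ge0$, Step 3 gives \eqref{mass} with $\le$ in place of $=$, which still bounds $s$. By \eqref{tail}, $U$ is bounded and tends to $0$ in $L^q(\Omega)$ for all $q<\infty$.

By $W^{2,q}$ estimates for the Neumann problem, a further subsequence of $V$ converges in every $C^{1+\beta}(\Ob)$ to a nonnegative solution of \eqref{theta}. Dividing the equation for $V$ by $V$ and integrating, we find
\[
\int_\Omega(U+V)=\int_\Omega m+d_2\int_\Omega|\nabla\log V|^2\ge\int_\Omega m>0 .
\]
So the limit is nonzero, and it equals $\theta$ by the strong maximum principle and uniqueness.

Now \eqref{mass} and \eqref{limit} hold with $m(p)-\theta(p)$ in place of $m(p)$. Step 4 gives $\kappa\ge0$ and $\kappa^2=2^{N/2}[m(p)-\theta(p)]\kappa$, while (i) gives $\kappa\ge m(p)-\theta(p)$. Together these force $\kappa=2^{N/2}[m(p)-\theta(p)]_+$.
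\end{proof}

\section{Concluding Remarks}\label{sec4}

The proof of Theorem \ref{upper} places $x_\alpha$ in $\{m>0\}$ before it uses (H2) or (H4). Consequently (H2) is needed only where $m>0$, (H3) only for the local maxima with $m>0$, and (H4) only at critical points with $m\ge0$ that are not local maxima. This includes the weakened hypotheses (H2$'$)--(H4$'$) mentioned at the end of \cite{Lam}.

Nor is it essential that the peaks be points. Suppose the positive local maximum points form finitely many disjoint compact sets $P\subset\Omega$, that $m$ equals a constant $m_P$ on $P$, and that $m<m_P$ at all other points near $P$. Let $\M$ be the union of these sets, and replace the balls in \eqref{balls} and \eqref{f} by compact neighborhoods of them. The proofs of Theorems \ref{lower} and \ref{upper} then show that $\liminf\sup u\ge m_P$ on each neighborhood of $P$ and, under (H2) and (H4), that $u$ decays exponentially away from $\M$. For competition in general environments, see Lam and Ni \cite{LN2}.

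\end{document}
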